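\documentclass{article}

\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Binomial masks and localization of periodic wavelet frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Lebedeva and Prestin on the existence of well-localized
Parseval periodic wavelet frames. The frames consist of trigonometric polynomials, and their
Breitenberger uncertainty constants are found from three moments of the binomial distribution.
The masks differ from the original ones, and it is shown that the original masks cannot be kept.
\end{abstract}

\section{Introduction}
\label{intr}

The unitary extension principle (UEP) of Goh and Teo \cite{GT} turns a sequence of masks into a
Parseval wavelet frame of periodic functions. How well such a frame is localized in time and
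frequency is measured by the uncertainty constant (UC) of Breitenberger \cite{B}. This constant
always exceeds $1/2$, and theta functions come arbitrarily close to the bound \cite{PQ}.

If the Fourier coefficients are sampled from a regular function on a finer and finer grid, the UC
tends to the Heisenberg constant of that function \cite{PQRS}; the Gaussian case is studied by
Riemann sums in \cite{GG}. For a wavelet on the real line with zero frequency center, the Heisenberg
constant is at least $3/2$ \cite{Bat}. The same bound holds in the limit for a wide class of periodic
wavelet sequences \cite{L}.

Lebedeva and Prestin \cite[Theorem 4]{LP} stated that there is a family of Parseval wavelet frames,
depending on $a>1$, whose scaling functions $\varphi_j^a$ and wavelets $\psi_j^a$ satisfy
\begin{gather}
\label{limphi}
\lim_{j\to\infty}\sup_{a>1}UC(\varphi_j^a)=\frac12,\qquad
\lim_{a\to\infty}\sup_{j\in\mathbb N}UC(\varphi_j^a)=\frac12,\\
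\label{limpsi}
\lim_{j\to\infty}UC(\psi_j^a)=\frac32,\qquad
\lim_{a\to\infty}UC(\psi_j^a)=\frac12 .
\end{gather}
They use Gaussian masks. Their argument combines the Poisson summation formula, two third-order Taylor
expansions and a perturbation step in a Sobolev norm. The multivariate construction in \cite{KLP}
follows the same scheme, with a different proof of the main asymptotic lemma.

In Theorem \ref{main} we prove this existence theorem, with all four limits, from two observations.
First, the square roots of binomial coefficients form a scaling sequence whose wavelet mask is exactly
$|k|/j$, up to normalization and a phase. Every sum in the UC is then an average over a binomial
distribution, and there are no tails to estimate. Second, a constant mask changes neither the scaling
function nor its UC. If the masks are constant on about $a$ initial levels, the three limits involving $a$
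all reduce to the convergence of one numerical sequence.

The change of masks is necessary. Section \ref{disc} shows that those three limits are false for the
particular masks written down in \cite{LP}. It also gives a short proof of what is true for them, namely
the frame property and the limits for fixed $a$. The proof of Theorem \ref{main} does not depend on that
section.

We take from \cite{LP} the scheme (\ref{scheme}) and the idea of a frequency width growing like
$\sqrt j$. The numbers $B_n(k)$ below are the Fourier coefficients of the classical de la Vall\'ee Poussin
kernel, whose UC is computed in \cite{KLP}. Their square roots are familiar as amplitudes of coherent spin
states \cite{R}.

\section{Notations and auxiliary results}
\label{note}

We work in the space $L_2(0,1)$ of $1$-periodic functions and write
$\widehat f(k)=\int_0^1f(x)\mathrm e^{-2\pi\mathrm ikx}\,\mathrm dx$ and $f_{j,k}(x):=f_j(x-2^{-j}k)$.
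A system $(f_n)$ is \texttt{a Parseval frame} if $\sum_n|(f,f_n)|^2=\|f\|^2$ for all $f$. Put
$I_r:=\{-2^{r-1}+1,\dots,2^{r-1}\}$ for $r\ge1$.

\begin{teo}[\cite{GT}]
\label{UEP}
Suppose $\varphi_j,\psi_j\in L_2(0,1)$, $j\ge0$, and $2^{j/2}\widehat\varphi_j(k)\to1$ as $j\to\infty$
for each $k$. Suppose that for $j\ge1$
$$
\widehat\varphi_{j-1}(k)=\mu^j_k\widehat\varphi_j(k),\qquad
\widehat\psi_{j-1}(k)=\lambda^j_k\widehat\varphi_j(k),
$$
where $\mu^j_k$, $\lambda^j_k$ are $2^j$-periodic in $k$ and all the matrices
$$
\frac1{\sqrt2}\begin{pmatrix}\mu^j_k&\mu^j_{k+2^{j-1}}\\ \lambda^j_k&\lambda^j_{k+2^{j-1}}\end{pmatrix}
$$
are unitary. Then $\{\varphi_0\}\cup\{\psi_{j,k}:\ j\ge0,\ 0\le k<2^j\}$ is a Parseval frame.
\end{teo}

One calls $(\varphi_j)$ \texttt{a scaling sequence} and $(\psi_j)$ \texttt{a wavelet sequence}. To obtain
them, take nonnegative \texttt{masks} $\nu^j_k$, $j\ge1$, that are $2^j$-periodic in $k$ and satisfy
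\begin{equation}
\label{qmf}
(\nu^j_k)^2+(\nu^j_{k+2^{j-1}})^2=1,
\end{equation}
and put
\begin{equation}
\label{scheme}
\begin{gathered}
\xi_j(k):=\prod_{r=j+1}^\infty\nu^r_k,\qquad
\mu^j_k:=\sqrt2\,\nu^j_k,\qquad
\lambda^j_k:=\mathrm e^{2\pi\mathrm i2^{-j}k}\mu^j_{k+2^{j-1}},\\
\widehat\varphi_j(k):=2^{-j/2}\xi_j(k),\qquad
\widehat\psi_j(k):=\lambda^{j+1}_k\widehat\varphi_{j+1}(k).
\end{gathered}
\end{equation}
The products converge, possibly to zero, since their factors lie in $[0,1]$. The matrices are unitary by
(\ref{qmf}), since the exponential changes sign when $k$ is increased by $2^{j-1}$. Thus Theorem \ref{UEP}
applies as soon as $\xi_j\in\ell_2$ and $\xi_j(k)\to1$ for each $k$.

\begin{df}[\cite{B}]
For a function $f$ with Fourier coefficients $c_k$ put
$$
S:=\sum_k|c_k|^2,\qquad T:=\Bigl|\sum_kc_k\overline{c_{k+1}}\Bigr|,\qquad
V:=\frac1S\sum_k(k-\kappa)^2|c_k|^2,
$$
where $\kappa:=S^{-1}\sum_kk|c_k|^2$. \texttt{The UC} of $f$ is
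$$
UC(f)=UC(\{c_k\}):=\sqrt{\bigl(S^2/T^2-1\bigr)V}.
$$
\end{df}

The radicand is the product of the angular variance $(S^2/T^2-1)/(4\pi^2)$ and the frequency variance
$4\pi^2V$. Translating $f$, or multiplying it by a nonzero constant, does not affect the UC.

\section{Main results}

\begin{teo}
\label{main}
For every $a>1$ there are a scaling sequence $(\varphi_j^a)_j$ and a wavelet sequence $(\psi_j^a)_j$ such
that $\{\varphi_0^a\}\cup\{\psi^a_{j,k}:\ j\ge0,\ 0\le k<2^j\}$ is a Parseval frame in $L_2(0,1)$ and the
four equalities (\ref{limphi}), (\ref{limpsi}) hold. In (\ref{limpsi}) the remaining parameter is
arbitrary and fixed.

They are given by (\ref{scheme}) with the following $2^j$-periodic masks. Let $m:=\lceil a\rceil+2$.
For $1\le j\le m$ put $\nu^j_k:=1/\sqrt2$, and for $j>m$ put
\begin{equation}
\label{masks}
\nu^j_{k+2^{j-1}}:=\min\Bigl\{\frac{|k|}j,\,1\Bigr\},\qquad
\nu^j_k:=\sqrt{1-(\nu^j_{k+2^{j-1}})^2},\qquad k\in I_{j-1}.
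\end{equation}
\end{teo}

The proof needs one lemma. Put
$$
B_n(k):=\binom{2n}{n+k}\Big/\binom{2n}n,
$$
so that $B_n(k)=0$ for $|k|>n$. Cancelling factorials, we get for each $k\in\mathbb Z$
\begin{equation}
\label{rec}
B_{n-1}(k)=\Bigl(1-\frac{k^2}{n^2}\Bigr)B_n(k),\qquad
B_n(k)=\prod_{l=1}^{|k|}\frac{n+1-l}{n+l}\to1\quad(n\to\infty).
\end{equation}

\begin{lem}
\label{binom}
As $n\to\infty$,
\begin{align*}
u_n&:=UC\bigl(\bigl\{\sqrt{B_n(k)}\bigr\}\bigr)=\tfrac12+O(1/n),\\
w_n&:=UC\bigl(\bigl\{|k|\sqrt{B_n(k)}\bigr\}\bigr)=\tfrac32+O(1/n).
\end{align*}
\end{lem}

\noindent
\textbf{Proof.}
Let $X_N$ be the sum of $N$ independent random signs $\pm1$. Its moments are
$$
\mathbb EX_N^2=N,\qquad \mathbb EX_N^4=3N^2-2N,\qquad \mathbb EX_N^6\le15N^3 .
$$
We may replace $B_n(k)$ by the proportional sequence
$p_k:=4^{-n}\binom{2n}{n+k}=\mathbb P(X_{2n}=2k)$. It is even in $k$, and
$$
\sum_kp_k=1,\qquad\sum_kk^2p_k=\frac n2,\qquad\sum_kk^4p_k=\frac{n(3n-1)}4 .
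$$
Put $N:=2n+1$ and $X:=X_N$. Since $\mathbb P(X=2k+1)=2^{-N}\binom N{n+k+1}$, we have
$$
p_k=\Bigl(1+\frac{2k+1}N\Bigr)\mathbb P(X=2k+1),\qquad
p_{k+1}=\Bigl(1-\frac{2k+1}N\Bigr)\mathbb P(X=2k+1),
$$
and therefore
$$
\sqrt{p_kp_{k+1}}=\mathbb P(X=2k+1)\sqrt{1-(2k+1)^2/N^2}.
$$
We combine this with $\sqrt{1-t^2}=1-t^2/2+O(t^4)$, which holds uniformly on $[-1,1]$.

For $c_k=\sqrt{p_k}$ we get $S=1$, $V=n/2$, and
$$
T=\mathbb E\sqrt{1-X^2/N^2}=1-\frac1{2N}+O\Bigl(\frac{\mathbb EX^4}{N^4}\Bigr)=1-\frac1{4n}+O(n^{-2}).
$$
Hence $S^2/T^2-1=1/(2n)+O(n^{-2})$ and $u_n^2=1/4+O(1/n)$.

For $c_k=|k|\sqrt{p_k}$ we get $S=n/2$ and $V=(3n-1)/2$. As $|k|\,|k+1|=((2k+1)^2-1)/4$ for integer $k$,
\begin{align*}
T&=\frac14\,\mathbb E\Bigl[(X^2-1)\sqrt{1-X^2/N^2}\Bigr]\\
&=\frac{N-1}4-\frac{3N^2-3N}{8N^2}+O\Bigl(\frac{\mathbb EX^6}{N^4}\Bigr)=\frac n2-\frac38+O(1/n).
\end{align*}
Hence $S^2/T^2-1=3/(2n)+O(n^{-2})$ and $w_n^2=9/4+O(1/n)$. \hfill$\Box$

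\medskip

\noindent
\textbf{Proof of Theorem \ref{main}.}
1. The masks satisfy (\ref{qmf}) by definition. Let $r>m$. Then $r\ge5$, so $r<2^{r-2}$, and the support
of $B_r$ lies in $I_{r-1}$. By (\ref{masks}) and (\ref{rec}),
$$
\sqrt{B_{r-1}(k)}=\nu^r_k\sqrt{B_r(k)},\qquad k\in\mathbb Z;
$$
for $|k|>r$ both sides vanish. Iterating and using $B_r(k)\to1$, we find
\begin{equation}
\label{xi}
\xi_j(k)=\sqrt{B_j(k)},\qquad j\ge m .
\end{equation}
For $j\le m$ we have $\mu^j_k=1$, so $\varphi^a_0=\dots=\varphi^a_m$. Thus every $\xi_j$ has finite
support, and $\xi_j(k)\to1$. Theorem \ref{UEP} gives the frame property.

2. If $j<m$, then $\lambda^{j+1}_k=\mathrm e^{2\pi\mathrm i2^{-j-1}k}$, that is,
$\psi^a_j(x)=\varphi^a_m(x+2^{-j-1})$. If $j\ge m$, then (\ref{masks}) and (\ref{xi}) give
\begin{equation}
\label{psi}
\widehat\psi^a_j(k)=2^{-j/2}\,\mathrm e^{2\pi\mathrm i2^{-j-1}k}\,\frac{|k|}{j+1}\sqrt{B_{j+1}(k)} .
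\end{equation}
The exponential factor is a translation. Consequently
\begin{equation}
\label{values}
UC(\varphi^a_j)=u_{\max\{j,m\}},\qquad
UC(\psi^a_j)=\begin{cases}u_m,&j<m,\\ w_{j+1},&j\ge m.\end{cases}
\end{equation}

3. The index $\max\{j,m\}$ is at least $j$ for all $a$, and at least $a$ for all $j$. So $u_n\to1/2$
yields both equalities (\ref{limphi}). For fixed $a$ and large $j$ we have $UC(\psi^a_j)=w_{j+1}\to3/2$.
For fixed $j$ and large $a$ we have $UC(\psi^a_j)=u_m\to1/2$. This is (\ref{limpsi}). \hfill$\Box$

\begin{rem}
All the functions are real trigonometric polynomials. Lemma \ref{binom} and (\ref{values}) also give
rates with absolute constants: $UC(\varphi^a_j)=1/2+O(1/(j+a))$, while $UC(\psi^a_j)$ equals $1/2+O(1/a)$
for $j<m$ and $3/2+O(1/j)$ for $j\ge m$.
\end{rem}

\begin{rem}
The frame property can also be seen without Theorem \ref{UEP}. For a trigonometric polynomial $g$ of
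degree less than $2^{j-1}$, the discrete Parseval identity reads
$$
\sum_{k=0}^{2^j-1}|(f,g(\cdot-2^{-j}k))|^2=2^j\sum_l|\widehat f(l)|^2|\widehat g(l)|^2 .
$$
The functions $\varphi^a_0$ and $\psi^a_{j,k}$, $j<m$, are exactly the $2^m$ translates $\varphi^a_{m,k}$.
Together they give $|\widehat f(l)|^2$ the weight $B_m(l)$. By (\ref{psi}) and (\ref{rec}), each level
$j\ge m$ adds the weight $B_{j+1}(l)-B_j(l)$. These weights sum to $1$.
\end{rem}

\section{Discussion}
\label{disc}

We now explain why the masks had to be changed. In \cite{LP} they are $\nu^1_k=1/\sqrt2$ and, for $j\ge2$,
\begin{equation}
\label{gauss}
\nu^j_k=\exp\Bigl(-\frac{k^2+a^2}{j(j-1)a}\Bigr),\qquad
\nu^j_{k+2^{j-1}}=\sqrt{1-(\nu^j_k)^2},\qquad k\in I_{j-1}.
\end{equation}
The statement there also sets $\varphi^a_0=1$, but $\varphi^a_0$ has to be taken from (\ref{scheme}).
Otherwise the Parseval identity fails for $f=1$, because these wavelets have nonzero means.

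\begin{teo}
\label{old}
Let $\varphi^a_j$, $\psi^a_j$ be given by (\ref{scheme}) and (\ref{gauss}).
\begin{enumerate}
\item[(i)] For fixed $j\ge2$, both $UC(\varphi^a_j)$ and $UC(\psi^a_j)$ tend to infinity as $a\to\infty$.
\item[(ii)] For fixed $a>1$ these functions generate a Parseval frame, and $UC(\varphi^a_j)\to1/2$,
$UC(\psi^a_j)\to3/2$ as $j\to\infty$.
\end{enumerate}
\end{teo}

\noindent
\textbf{Proof.}
The sum $\sum_{s>r}1/(s(s-1))$ equals $1/r$, and the masks do not exceed $1$. So
\begin{equation}
\label{tele}
\xi_j(k)\le\xi_r(k)=\exp\Bigl(-\frac{k^2+a^2}{ra}\Bigr),\qquad k\in I_r,\quad r\ge j\ge1 .
\end{equation}
If $|k|\ge2^{j-1}$, the least $r$ with $|k|<2^{r-1}$ satisfies $j<r\le\log_2|k|+2$. Hence
\begin{equation}
\label{tail}
\xi_j(k)\le\xi_{j+1}(k)\le C_a\mathrm e^{-|k|},\qquad|k|\ge2^{j-1}.
\end{equation}
Thus $\xi_j\in\ell_2$ and $\xi_j(k)\to1$, which gives the frame property. Put
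$$
c_k:=\nu^{j+1}_{k+\delta}\,\xi_{j+1}(k),\qquad D:=\sum_k(c_{k+1}-c_k)^2=2(S-T).
$$
Then $UC(\{c_k\})$ equals $UC(\varphi^a_j)$ for $\delta=0$ and $UC(\psi^a_j)$ for $\delta=2^j$.

(i) For $R>j$ and any $l$, induction on $R$ using (\ref{qmf}) gives
\begin{equation}
\label{unity}
\sum_{k\in I_R,\ k\equiv l\ (\mathrm{mod}\ 2^j)}(\nu^{j+1}_{k+\delta})^2\prod_{r=j+2}^R(\nu^r_k)^2=1 .
\end{equation}
Multiplying the $k$th term by $\xi_R(k)^2$ turns it into $c_k^2$. Take $l=1$ and $2^{R-1}\le a<2^R$,
with $a$ large. By (\ref{tele}),
$$
S_1:=\sum_{k\text{ odd}}c_k^2\ge\mathrm e^{-4a/R}=\mathrm e^{-o(a)} .
$$
For each fixed $k$, on the other hand, (\ref{tele}) gives $c_k\le\mathrm e^{-a/r}$ with $r$ independent
of $a$. So $c_k^2/S_1\to0$, and therefore
$$
M:=\frac1{S_1}\sum_{k\text{ odd}}k^2c_k^2\to\infty .
$$

Next, let $P:=2^{j+1}$ and $A:=\delta+P\mathbb Z$. Using (\ref{unity}) at level $j+1$ with zero shift
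and letting $R\to\infty$, we get $\sum_{k\in A}\xi_{j+1}(k)^2\le1$. Hence
$$
\sum_{k\in A}c_k^2\le(\nu^{j+1}_0)^2=\mathrm e^{-2a/(j(j+1))}=o(S).
$$
The $\ell_2$-norm of $(c_k)$ on $A+s$ exceeds its norm on $A$ by at most $s\sqrt D$. Summing over
$0\le s<P$ gives $\sqrt S\le o(\sqrt S)+P^2\sqrt D$, so $\liminf D/S>0$.

Finally, for $r\ge3$ the odd points of $I_{r-1}$ form a symmetric set, so $\nu^r_{-k}=\nu^r_k$ for odd $k$.
It follows that $c_{-k}=c_k$ for odd $k$, and
$$
SV\ge\sum_{k\text{ odd}}(k-\kappa)^2c_k^2\ge MS_1 .
$$
One of $k$, $k+1$ is odd, so $T^2\le4S_1S$ by the Cauchy--Schwarz inequality. Altogether,
$$
UC(\{c_k\})^2=\frac{(S-T)(S+T)V}{T^2}\ge\frac{MD}{8S}\to\infty .
$$

(ii) Put $h:=(ja)^{-1/2}$. If $\delta=0$, then $c_k=\mathrm e^{-a/j}F_j(hk)$ for $|k|<2^{j-1}$, where
$F_j(x)=F(x):=\mathrm e^{-x^2}$. If $\delta=2^j$, then $c_k^2=\xi_{j+1}(k)^2-\xi_j(k)^2$, so
$c_k=\sqrt{2/(j+1)}\,F_j(hk)$ for the same $k$, where now
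$$
F_j(x):=\rho\sqrt{G_j(\rho^2)},\qquad\rho:=\sqrt{x^2+a/j},\qquad
G_j(y):=(j+1)\int_{j/(j+1)}^1\mathrm e^{-2yt}\,\mathrm dt .
$$
Here $F_j'=(x/\rho)\sqrt{G_j}\,(1+\rho^2G_j'/G_j)$, with $G_j(y)\le\mathrm e^{-y}$ and $|G_j'|\le2G_j$.
Moreover $F_j\to F:=|x|\mathrm e^{-x^2}$ and $F_j'\to F'$, locally uniformly on $\mathbb R\setminus\{0\}$.
In both cases $|F_j|+|F_j'|\le C\mathrm e^{-x^2/4}$.

Divide $c_k$ by the factor in front of $F_j(hk)$. By (\ref{tail}) and the last bound,
$\sum_k(1+k^2)(c_k-F_j(hk))^2$ tends to zero faster than any power of $h$. Dominated convergence for
Riemann sums, together with the mean value theorem in the case of $D$, now gives
$$
h^{p+1}\sum_kk^pc_k^2\to\int x^pF^2\quad(p=0,1,2),\qquad h^{-1}D\to\int(F')^2 .
$$
Since $D/S\to0$, we have $S^2/T^2-1\sim D/S$. As $F$ is even,
$$
UC(\{c_k\})^2\to\frac{\int x^2F^2}{\int F^2}\cdot\frac{\int(F')^2}{\int F^2}.
$$
This equals $\frac14\cdot1$ for $F=\mathrm e^{-x^2}$ and $\frac34\cdot3$ for $F=|x|\mathrm e^{-x^2}$.
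\hfill$\Box$

\medskip

By part (i), the masks (\ref{gauss}) violate both equalities (\ref{limphi}) and the second equality
(\ref{limpsi}). The step that fails in \cite{LP} is the perturbation argument. It makes the absolute
Sobolev distance to a comparison function small. But that function carries a factor such as
$\mathrm e^{-a/j}$, and the UC is not uniformly continuous near the zero function. The values tabulated in
\cite{LP} all have $a<2^j$, so they do not conflict with part (i). The existence theorem itself holds as
stated, by Theorem \ref{main}.

\end{document}
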